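\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,upgreek}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\providecommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pint}{\mathrm{P}_{\mathrm{int}}}
\newcommand{\pext}{\mathrm{P}_{\mathrm{ext}}}
\newcommand{\pfint}{\mathfrak{P}_{\mathrm{int}}}
\newcommand{\hint}{\upeta_{\mathrm{int}}}
\newcommand{\rext}{\rho_{\mathrm{ext}}}
\newcommand{\rint}{\rho_{\mathrm{int}}}
\newcommand{\Otot}{\Omega_{\mathrm{tot}}}
\newcommand{\K}{\mathscr{K}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{dfn}[lem]{Definition}

\title[Critical gravity for hydrostatic bubbles]{The critical gravity for hydrostatic bubbles of compressible fluid in an incompressible fluid}
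\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the range of gravitational fields in which a bubble of barotropic fluid can rest inside an incompressible fluid. Jang and Tice constructed nearly spherical bubbles when gravity is sufficiently weak. We prove, for every pressure law, that there is a sharp threshold: bubbles exist for all gravitational constants below it, and no bubble of any shape exists above it. We bound the threshold explicitly, show that one bubble has a density range contained in that of all the others, and construct bubbles with any number of bulges. The main tool is a comparison theorem for closed surfaces whose mean curvature is a convex function of height.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

This paper concerns the hydrostatic free boundary problem of Jang and Tice \cite{JT}. A compressible fluid of density $\rint$ occupies a bounded set $\Omega\subset\R^3$ with boundary $\Sigma$. The rest of a container $\Otot$ holds an incompressible fluid of constant density $\rext\in\R_+=(0,\infty)$. With gravitational field $-ge_3$ and surface tension $\sigma\in\R_+$, the equilibrium equations are
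\begin{equation}\label{hydro}
\begin{cases}
\nabla\pext=-\rext ge_3&\text{in }\Otot\setminus\overline\Omega\\
\nabla[\pint\circ\rint]=-\rint ge_3&\text{in }\Omega\\
\sigma\K_\Sigma=\pint\circ\rint-\pext&\text{on }\Sigma.
\end{cases}
\end{equation}
Here $\K_\Sigma$ is the sum of the principal curvatures, equal to $2$ on the unit sphere. The pressure law $\pint:\R_+\to\R_+$ is smooth, with $\pint'>0$ and $\pint(0+)=0$, and we assume nothing else about it. We take $\Otot=\R^3$ and return to other containers after stating the theorem.

Following \cite{JT}, define the enthalpy $\hint(\rho)=\int_{\rext}^\rho t^{-1}\pint'(t)\,dt$. Its range $J=\hint(\R_+)$ is an open interval containing $0$, on which we set $\pfint=\pint\circ\hint^{-1}$. Given a reference pressure $\pext^\ast$, the first two equations in \eqref{hydro} are solved by
\[
\pext=\pext^\ast-\rext gx_3\quad\text{and}\quad\rint=\hint^{-1}(\alpha-gx_3),\qquad\alpha\in\R.
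\]
The third equation then reads
\begin{equation}\label{LY}
\sigma\K_\Sigma=c+W(\alpha-gx_3),
\end{equation}
where
\begin{equation}\label{c_def}
c=\pint(\rext)-\pext^\ast+\rext\alpha\quad\text{and}\quad W(z)=\pfint(z)-\pfint(0)-\rext z.
\end{equation}
Since $\pfint'=\hint^{-1}$, we have $W(0)=W'(0)=0$ and $W''>0$. For $g\ne0$ the two densities agree on the \emph{neutral plane} $x_3=\alpha/g$, and $c$ is the pressure jump there.

By a \emph{bubble} with parameters $(g,\alpha)$ we mean a nonempty, bounded, connected, open set $\Omega$ with smooth boundary such that $\alpha-gx_3\in J$ on $\overline\Omega$ and \eqref{LY} holds. We do not prescribe its symmetry, topology, or position. When $c>0$ we write
\[
R=\frac{2\sigma}{c}\quad\text{and}\quad(-d_-,d_+)=\{z\in J: W(z)<c/2\}.
\]
The numbers $d_\pm$ are positive and finite.

\subsection{Nearly spherical bubbles}

For $g=0$ the solutions are balls. Suppose that $R_0=2\sigma/(\pint(\rext)-\pext^\ast)$ is positive and that $\overline{B(0,R_0)}\subset\Otot$. Theorem 1.1 of \cite{JT} provides a smooth function $A(g)=O(g^2)$, defined in an unspecified neighborhood of $g=0$, and a smooth family of axisymmetric bubbles with parameters $(g,A(g))$ that reduces to $B(0,R_0)$ at $g=0$. It also gives the expansion of these bubbles to third order in $g$. The proof is by local bifurcation, so it does not address how strong gravity may be, nor whether there are bubbles far from a sphere.

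\subsection{Main result}

Our main result answers both questions.

\begin{thm}\label{main_thm}
There is a nondecreasing function $g_\ast:\R_+\to\R_+$ such that the following hold for $g\neq0$ and $\alpha\in\R$, with $c$ given by \eqref{c_def}.
\begin{enumerate}
\item If $c>0$ and $\abs g<g_\ast(c)$, then a bubble exists. If $c\le0$, or if $c>0$ and $\abs g>g_\ast(c)$, then no bubble exists.

\item Every bubble crosses the neutral plane, and its horizontal sections are discs of radius less than $R$ centered on one vertical line. If a bubble exists, then there is a \emph{least bubble}, unique up to horizontal translation, whose range of densities is contained in that of every bubble with the same parameters. Its height lies between $2R/7$ and $(1+\pi)R$.

\item Fix $c>0$. As $\abs g$ increases, the maximal density of the least bubble strictly increases and its minimal density strictly decreases. A bubble exists at $\abs g=g_\ast(c)$ if and only if these two densities stay in a compact subset of $\R_+$ as $\abs g\uparrow g_\ast(c)$. This is so for all $c$ if $J=\R$, as for an isothermal gas, and for all small $c$ for every pressure law.

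\item For fixed $\alpha$ with $c>0$, the least bubble depends smoothly on $g$ in an open subset of $\{0<\abs g<g_\ast(c)\}$ of full measure. For some pressure laws and values of $c$ it is a discontinuous function of $g$.

\item We have the bounds
\begin{equation}\label{g_bounds}
\frac{\min\{d_-,d_+\}}{4R}\le g_\ast(c)\le\frac{400(d_-+d_+)}{R}.
\end{equation}
Moreover, there is an absolute constant $B_\ast\in\R_+$ such that
\begin{equation}\label{bond}
\lim_{c\to0}\frac{\rext\,g_\ast(c)^2R^3}{\sigma\,\pint'(\rext)}=B_\ast.
\end{equation}

\item If $c>0$, $n\ge1$ is an integer, and $4nR\abs g<\min\{d_-,d_+\}$, then there is a bubble with exactly $n$ bulges, that is, local maxima of the radius of the horizontal section.

\item For small $g\ne0$, the bubble of \cite[Theorem 1.1]{JT} is the least bubble with parameters $(g,A(g))$.
\end{enumerate}
\end{thm}

By \eqref{g_bounds}, $g_\ast(c)$ tends to $0$ as $c\to0$ and to $\infty$ as $c\to\infty$. Hence for \emph{every} $g\ne0$ and every $\pext^\ast$ there is a critical value of $\alpha$, with bubbles above it and none below it. The equations \eqref{hydro} put no sign condition on $\pext$. If one wants $\pext>0$ on the neutral plane, then one must restrict to $c<\pint(\rext)$.

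The nonexistence assertions hold in every container. The least bubble can be placed in the cylinder $\{x_1^2+x_2^2<R^2,\ \abs{x_3-\alpha/g}<(1+\pi)R\}$, so the threshold is the same in any container that includes this cylinder. We do not determine the threshold in smaller containers, and we do not compute $B_\ast$.

We know of no earlier result on \eqref{hydro} beyond the perturbative one in \cite{JT}. Other nonspherical steady bubbles, deformed by a flow rather than by stratification, were constructed by Meyer, Niebel, and Seis \cite{MNS} and by Lai and Weinstein \cite{LW}. On either side of the neutral plane our bubbles resemble the pendent drops studied by Concus and Finn \cite{CF} and Wente \cite{We}, whose curvature is affine in the height and which may also have many bulges. Drops in a convex potential (see \cite{BDG} and its references) have curvature given by a \emph{concave} function and are found by minimization, whereas the right side of \eqref{LY} is convex.

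A minimal solution that persists up to an extremal parameter is familiar from Gelfand-type Dirichlet problems: see Crandall and Rabinowitz \cite{CR} and, for the mean curvature operator, Mellet and Vovelle \cite{MV}. There the minimal solution is stable and is produced by sub- and supersolutions. Here even the round ball is unstable at fixed pressure jump, and a different mechanism is needed to show that the admissible values of $\abs g$ form an interval.

We shoot from both poles to the neutral plane and identify bubbles with the double points of a plane curve. The first double point closes a simple loop, so the theorem of turning tangents limits the oscillation of its Jacobi fields. Reading oscillation from the winding of a shooting curve is an idea from the theory of scalar parabolic equations; see Fusco and Rocha \cite{FR}. The key new step is Proposition \ref{key}, which converts the oscillation bound into two integral inequalities. These force the double point to persist when $\abs g$ decreases or $c$ increases. To produce bubbles in the first place we use Kenmotsu's complex form of the profile equation \cite{Ke}.

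\section{Surfaces with convex prescribed curvature}

In this section we study the equation $\K_\Sigma=H(z)$, where $z$ is the vertical coordinate. The first subsection reduces it to a problem about a plane curve, the second studies the linearization, and the third proves the comparison theorem.

\subsection{The shooting curve}

\begin{dfn}
Let $J\ni0$ be an open interval and $H\in C^\infty(J)$. An \emph{$H$-bubble} is a nonempty, bounded, connected, open set $\Omega$ with $\overline\Omega\subset\R^2\times J$ whose boundary $\Sigma$ is smooth and satisfies $\K_\Sigma=H(z)$. Its \emph{range} is the interval $[a,b]$ of values of $z$ on $\overline\Omega$. We call $H$ \emph{admissible} if $\lambda:=H(0)>0$, $H'(0)=0$, and $H''>0$.
\end{dfn}

Our first lemma is an identity of Pohozaev type. We write $\nu$ for the outer unit normal.

\begin{lem}\label{pohozaev}
If $H$ is convex and $\Omega$ is an $H$-bubble, then
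\begin{equation}\label{poh}
0<2\int_\Sigma\nu_3^2=\int_\Omega(H-zH')\le H(0)\abs\Omega.
\end{equation}
\end{lem}
\begin{proof}
The field $X=(x_1,x_2,-z)$ has $\operatorname{div}_\Sigma X=2\nu_3^2$ and $\operatorname{div}(HX)=H-zH'$. The equality follows from $\int_\Sigma\operatorname{div}_\Sigma X=\int_\Sigma\K_\Sigma X\cdot\nu$ and the divergence theorem. Convexity gives $H-zH'\le H(0)$.
\end{proof}

From now on $H$ is admissible. Consider a surface of revolution with profile $(r(s),z(s))$, arclength $s$, and normal $(\sin\psi,-\cos\psi)$. The equation $\K_\Sigma=H$ becomes
\begin{equation}\label{ode}
r_s=\cos\psi,\quad z_s=\sin\psi,\quad\kappa_1+\kappa_2=H(z),\quad\text{where }\kappa_1=\psi_s,\ \kappa_2=\frac{\sin\psi}r.
\end{equation}
Put $y=r^2/2$, so that $d(r\sin\psi)=H\,dy$. The classical first integral for constant $H$ now satisfies
\begin{equation}\label{u_def}
u:=r\sin\psi-Hy=y(\kappa_2-\kappa_1),\qquad u_s=-H'y\sin\psi.
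\end{equation}
Wherever $u>0$ we have
\begin{equation}\label{u_pos}
0<Hr/2<\sin\psi,\qquad u<r\sin\psi,\qquad k:=\kappa_1/\kappa_2\in(-1,1).
\end{equation}
In particular $r<2/\lambda$, and a solution of \eqref{ode} can be continued as long as $u$ stays away from $0$ and $z$ stays in a compact subset of $J$. On such arcs we take $\psi\in(0,\pi)$ and use $z$ as the variable, writing $'=d/dz$. Then
\begin{equation}\label{ode_z}
r'=\cot\psi,\qquad(\cos\psi)'=-\kappa_1,\qquad u'=-H'y,\qquad\Big(\frac1{\kappa_2}\Big)'=(1-k)\frac{\cos\psi}{\sin^2\psi}.
\end{equation}

Near a pole at height $p\in J$, where the profile meets the axis horizontally, \eqref{ode} is equivalent to
\begin{equation}\label{pole}
\kappa_2(y)=\frac12\int_0^1H(z(ty))\,dt,\qquad\frac{dz}{dy}=\pm\frac{\kappa_2}{\sqrt{1-2y\kappa_2^2}},\qquad z(0)=p.
\end{equation}
The sign is $+$ at a lower pole and $-$ at an upper pole. The contraction principle gives a unique solution for small $y$. It is smooth in $(y,p)$, and it depends continuously on $H$ and smoothly on parameters in $H$. Since $dz/dy=\pm H(p)/2\ne0$ at the pole, $y$ and $\kappa_2$ are smooth functions of $(z,p)$ up to $z=p$.

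For $a<0$ the \emph{lower shot} is the profile with lower pole at height $a$, and for $b>0$ the \emph{upper shot} is the profile with upper pole at height $b$. By \eqref{u_def}, $u$ increases from $0$ as either shot moves toward $z=0$, so both reach that plane. Define
\[
\Gamma:J\to\mathbb C,\qquad\Gamma(p)=re^{i\psi}\big|_{z=0}\ \text{ on the shot from }p,\qquad\Gamma(0)=0.
\]
We call $\Gamma|_{p\le0}$ the \emph{lower arc} and $\Gamma|_{p\ge0}$ the \emph{upper arc}, and we orient both away from $p=0$. Each arc is injective, by uniqueness for \eqref{ode}, and $\operatorname{Im}\Gamma(p)>0$ for $p\neq0$. For small $p$ we have
\begin{equation}\label{near0}
\Gamma(p)=-\operatorname{sgn}(p)\sqrt{2y(1-2y\kappa_2^2)}+2iy\kappa_2,\qquad y=2\abs p/\lambda+O(p^2).
\end{equation}
Thus both arcs are regular at $0$ in the parameter $\sqrt{\abs p}$. The lower one leaves $0$ in the direction $+1$ and the upper one in the direction $-1$. A \emph{double point} is a pair $(a,b)$ with $a<0<b$ and $\Gamma(a)=\Gamma(b)$.

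\begin{prop}\label{double}
The following hold.
\begin{enumerate}
\item Every $H$-bubble is a solid of revolution whose profile has $u>0$ between its poles. Taking endpoints of the range gives a bijection from $H$-bubbles, modulo horizontal translation, to double points.
\item Let $H_j\to H$ smoothly on compact subsets of $J$, with $H_j$ and $H$ admissible. If double points of $H_j$ converge to $(a,b)\in J^2$, then $(a,b)$ is a double point of $H$.
\end{enumerate}
\end{prop}
\begin{proof}
The surface $\Sigma$ is connected, since at the point of an inner boundary component farthest from the origin we would have $\K_\Sigma<0$. The equation is invariant under reflection in vertical planes, so Alexandrov's moving plane argument \cite{Al} applies in every horizontal direction; see \cite{We} for curvature depending on height. It shows that the nonempty horizontal sections of $\Omega$ are discs centered on one vertical line. The profile therefore joins two poles and has $\sin\psi\ge0$.

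By \eqref{u_def}, $u$ is nondecreasing for $z\le0$ and nonincreasing for $z\ge0$. It vanishes at both poles, so $u\ge0$, and hence $\sin\psi\ge Hr/2>0$ between them. The monotonicity of $u$ is then strict, which gives $a<0<b$ and $u>0$. So the profile consists of two shots that match at $z=0$. Conversely, two matching shots form a smooth graph $r(z)$, which generates an $H$-bubble.

For the second item, continuous dependence gives $\Gamma(a)=\Gamma(b)$. By \eqref{near0}, which is uniform in $j$, the two arcs have real parts of opposite sign near $p=0$. Hence $a$ and $b$ are not both zero. As $\Gamma$ vanishes only at $0$, neither is zero.
\end{proof}

\subsection{Jacobi fields}

Let $\delta$ denote $-\p_a$ on lower shots and $\p_b$ on upper shots, taken at fixed $z$. We use the subscripts $-$ and $+$ for the two cases. Set
\[
f=\delta r,\quad T=r\sin\psi\,\delta\psi,\quad Y=\delta y=rf,\quad U=\delta u,\quad E=r^2\delta\kappa_2=T\cot\psi-f\sin\psi.
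\]
Differentiating \eqref{ode_z} and $u=y(2\kappa_2-H)$ gives
\begin{equation}\label{jacobi}
f'=-\frac{T}{r\sin^3\psi},\qquad T'=\kappa_2f,\qquad U'=-H'Y,\qquad E=U-\frac{uY}y.
\end{equation}
It follows that
\[
E'=-2u\Big(\frac fr\Big)'=(\kappa_2-\kappa_1)\Big(\frac T{\sin^3\psi}+f\cot\psi\Big).
\]
We substitute $f=(T\cot\psi-E)/\sin\psi$ and use the last equation in \eqref{ode_z}. This shows that $N=E/\kappa_2$ satisfies
\begin{equation}\label{N_eq}
N'=(1-k)\frac{1+\cos^2\psi}{\sin^3\psi}\,T.
\end{equation}
At the pole from which the shot starts, smoothness of $y$ and $\kappa_2$ in $(z,p)$ yields
\begin{equation}\label{own_pole}
Y=\abs{y'}=2/H(p),\qquad E=O(r^2),\qquad T=(E+\kappa_2Y)\tan\psi=O(r).
\end{equation}

Define continuous angles $\vartheta=\arg(f+iT)$ and $\tilde\vartheta=\arg(f+iT/\sin\psi)$, both equal to $0$ at the starting pole. By \eqref{own_pole} they are jointly continuous in $(z,p)$ up to $z=p$. From \eqref{jacobi} we get
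\begin{equation}\label{prufer}
\vartheta'=\kappa_2\Big(\cos^2\vartheta+\frac{\sin^2\vartheta}{\sin^4\psi}\Big)\ge\kappa_2>0,
\end{equation}
so $\vartheta_+<0<\vartheta_-$. The oriented tangent vectors of the two arcs of $\Gamma$ are
\begin{equation}\label{tangent}
\xi_\pm=e^{i\psi}(f_\pm+iT_\pm/\sin\psi)\big|_{z=0}\neq0,\quad\text{with continuous argument }\psi+\tilde\vartheta_\pm.
\end{equation}

Now let $(a,b)$ be a double point. Both sets of variations are then defined for all $a<z<b$. We define the \emph{angle} of the double point and the Wronskian by
\[
\Theta=\tilde\vartheta_-(0)-\tilde\vartheta_+(0)>0\quad\text{and}\quad\omega=f_+T_--f_-T_+.
\]
The Wronskian is constant in $z$, and it has the sign of $\sin(\vartheta_--\vartheta_+)$ and of $\sin\Theta$. At a fixed height, $\tilde\vartheta$ is obtained from $\vartheta$ by an increasing homeomorphism of $\R$ that commutes with translation by $\pi$. Therefore
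\begin{equation}\label{same_sign}
\operatorname{sgn}(\vartheta_-(z)-\vartheta_+(z)-m\pi)=\operatorname{sgn}(\Theta-m\pi)\quad\text{for }m\in\mathbb Z\text{ and }a<z<b.
\end{equation}

\begin{lem}\label{angle}
The following hold at a double point $(a,b)$.
\begin{enumerate}
\item As $z\to b$ we have $Y_-=O(\abs{\log r})$, $T_-=O(r\abs{\log r})$, and $E_-,U_-\to-\omega$.
\item $\Theta>\pi$.
\item If $\Theta\le2\pi$, then $\omega\le0$, $E_->0$ for $a<z<b$, and $\int_a^b\kappa_2\,dz\le2\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
Near $b$ the ratio $h=f_-/f_+$ satisfies $h'=-\omega/(rf_+^2\sin^3\psi)=O(1/(b-z))$, so $h=O(\abs{\log r})$. We have $Y_-=hY_+$, $T_-=hT_++\omega/f_+$, and $E_-=hE_++\omega y'/Y_+$. The first item now follows from \eqref{own_pole} and the bound $u=O(y^2)$.

Suppose that $\Theta\le\pi$. Then $\omega\ge0$, and \eqref{same_sign} gives $0<\vartheta_-<\pi$, so $T_->0$. By \eqref{N_eq}, $N_-$ increases strictly from $0$. This forces $-\omega>0$, a contradiction.

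If $\pi<\Theta\le2\pi$, then $\omega\le0$ and $0<\vartheta_-<2\pi$. The integral bound follows from \eqref{prufer}. Moreover, $T_-$ is initially positive and has at most one zero, after which it is negative. Thus $N_-$ increases strictly from $0$ and then possibly decreases strictly to its nonnegative limit at $b$. Hence $N_->0$.
\end{proof}

The next result is the heart of the paper.

\begin{prop}\label{key}
If $(a,b)$ is a double point with $\Theta\le2\pi$, then
\[
\int_a^bY_\pm\,dz<0\quad\text{and}\quad\int_a^bHY_\pm\,dz<0.
\]
\end{prop}
\begin{proof}
The reflection $z\mapsto-z$ preserves admissibility and $\Theta$ and exchanges the two shots. It thus suffices to treat $Y_-$, and we drop the subscript. All integrals are over $[a,b]$, and all boundary terms are evaluated with \eqref{own_pole} and Lemma \ref{angle}.

\emph{Step 1 -- The first inequality:} Let $G=r\sin\psi\cos\psi/(1+\cos^2\psi)$. From \eqref{jacobi} we have
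\begin{equation}\label{rT}
(rT)'=T\cot\psi+f\sin\psi=E+2\kappa_2Y=U+HY.
\end{equation}
Together with \eqref{ode_z} and \eqref{N_eq} this gives $(rT/\kappa_2)'=N+2Y+GN'$. Both $rT/\kappa_2$ and $GN$ vanish at the poles, so
\[
2\int Y=-\int(1-G')N.
\]
Since $(r\sin\psi)'=(1+k)\cos\psi$ and $r\sin\psi\,(\cos\psi)'=-k\sin^2\psi$, we find that
\[
G'=(1+k)\frac{\cos^2\psi}{1+\cos^2\psi}-k\frac{\sin^4\psi}{(1+\cos^2\psi)^2}.
\]
This expression is affine in $k$. It is less than $1$ at $k=1$ and at most $1$ at $k=-1$, so $G'<1$ by \eqref{u_pos}. As $N>0$, we conclude that $\int Y<0$.

\emph{Step 2 -- The second inequality:} Integrating \eqref{rT} gives $\int HY=-\int U$. By \eqref{jacobi},
\[
(U/u)'=H'yE/u^2.
\]
Since $E>0$, the function $U/u$ has a strict global minimum $\beta$ at $z=0$. Thus $V=U-\beta u$ is positive between the poles, except at $z=0$, where it vanishes to second order. If $\beta\ge0$, then $\int U>0$ and we are done.

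Suppose that $\beta<0$. The function $V/H'$ is smooth across $0$, and $V'=-H'(Y-\beta y)$, so
\[
V-H(Y-\beta y)=\Big(\frac{HV}{H'}\Big)'+\frac{HH''}{(H')^2}V.
\]
We have $V(a)=0$, $V(b)=-\omega\ge0$, and $H'(b)>0$, so the right side has positive integral. Rearranging, we get
\[
-2\int HY=\int(U-HY)>-\beta\int(Hy-u).
\]
Finally, $\int u=-\int zu'=\int zH'y$, so $2\pi\int(Hy-u)=\int_\Omega(H-zH')$. This is positive by \eqref{poh}, and hence $\int HY<0$.
\end{proof}

\subsection{Least bubbles and comparison}

Call a double point $(a,b)$ \emph{minimal} if no other double point $(a',b')$ has $[a',b']\subseteq[a,b]$. By the second item of Proposition \ref{double} we may minimize $b'-a'$ over such pairs, so the range of any $H$-bubble contains that of a minimal one.

We will use the theorem of turning tangents \cite[Section 4-5]{dC} in the following form. If a positively oriented, piecewise regular Jordan curve has a single corner or cusp, with interior angle $\gamma\in[0,2\pi]$, then along the rest of the curve its tangent turns by $\pi+\gamma$.

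\begin{prop}\label{least}
Suppose that an $H$-bubble exists, and let $(a,b)$ be a minimal double point. Then the following hold.
\begin{enumerate}
\item $\pi<\Theta\le2\pi$, and just before it reaches $\Gamma(a)$ the lower arc lies strictly to the left of the upper arc.
\item The range of every $H$-bubble contains $[a,b]$. We call $(a,b)$ the \emph{least} double point.
\item $\int_a^bH\,dz\le2+2\pi$ and $\lambda(b-a)>4/7$.
\end{enumerate}
\end{prop}
\begin{proof}
By minimality, $\Gamma([a,b])$ is a Jordan curve. Traverse it out along the lower arc and back along the upper arc. It passes through its lowest point $0$ in the direction $+1$, so it is positively oriented, and its interior lies to the right of the oriented upper arc. By \eqref{tangent} its tangent turns by
\[
(\psi+\tilde\vartheta_-)+(\pi-\psi-\tilde\vartheta_+)=\pi+\Theta.
\]
Hence $\Theta$ is the interior angle at $\Gamma(a)$, and $\pi<\Theta\le2\pi$ by Lemma \ref{angle}. The exterior wedge between the arcs, which is a cusp if $\Theta=2\pi$, has angle less than $\pi$ and lies to the left of the upper arc. This proves the first item. Because $\Theta>\pi$, we also see that the continuation of the lower arc beyond $\Gamma(a)$ enters the interior of the loop.

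Suppose that some double point $(a',b')$ has $b'<b$. Then $a'<a$. By the last observation such double points do not accumulate at $(a,b)$, so there is one with $a'$ largest, and it is minimal. The arc $\Gamma((a',a))$ does not meet the loop, so it lies in the interior. It therefore reaches $\Gamma(b')$ from the right of the upper arc. This contradicts the first item, applied to $(a',b')$. Thus $b'\ge b$ for all double points, and $a'\le a$ follows by reflection.

For the third item, $\int\kappa_1\,dz=2$ by \eqref{ode_z} and $\int\kappa_2\,dz\le2\pi$ by Lemma \ref{angle}, which gives the first bound. Next let $\bar r=\max r$ and
\[
I_1=\int r\cos^2\psi\,ds,\qquad I_2=\int r\sin^2\psi\,ds=\int r^2\kappa_2\,dz\le2\pi\bar r^2.
\]
By Cauchy--Schwarz, $\bar r^4\le(\int r\abs{r_s}ds)^2\le I_1(I_1+I_2)$, which forces $I_1>\bar r^2/7$. On the other hand, \eqref{poh} gives $4\pi I_1\le\lambda\pi\bar r^2(b-a)$.
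\end{proof}

We now show that the least double point survives certain perturbations, even when the two arcs are tangent there.

\begin{lem}\label{step}
Let $H_\tau$ be a smooth family of admissible functions with $\dot H:=\p_\tau H_\tau|_{\tau=0}=m_1H_0+m_2$, where $m_1,m_2\ge0$ are not both zero. Let $(a,b)$ be the least double point of $H_0$. Then the following hold.
\begin{enumerate}
\item The map $(a',b',\tau)\mapsto\Gamma_\tau(a')-\Gamma_\tau(b')$ has rank two at $(a,b,0)$.
\item For all small $\tau>0$, $H_\tau$ has a double point $(a',b')$ with $a<a'$ and $b'<b$. So does every admissible function close enough to $H_\tau$ in $C^\infty$ near $[a,b]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let a dot denote $\p_\tau$ at $\tau=0$ with $z$ and the pole fixed, and put $S=r\sin\psi\,\dot\psi$. On either shot we have $\dot r'=-S/(r\sin^3\psi)$ and $S'=\kappa_2\dot r+r\dot H$, so
\[
(f_\pm S-T_\pm\dot r)'=Y_\pm\dot H.
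\]
At the pole $\dot r=O(r)$ and $S=O(r^3)$, so $f_\pm S-T_\pm\dot r\to0$ there, by \eqref{own_pole}, Lemma \ref{angle}, and its reflection. Write $\xi\times\xi'=\operatorname{Im}(\bar\xi\xi')$ and $\eta=\dot\Gamma(a)-\dot\Gamma(b)$. We integrate from each pole to $z=0$, subtract, and apply Proposition \ref{key} to get
\begin{equation}\label{cross}
\sin\psi\;\xi_\pm\times\eta=\int_a^bY_\pm\dot H\,dz<0,\qquad\text{while}\qquad\sin\psi\;\xi_+\times\xi_-=\omega.
\end{equation}
This proves the first item.

Suppose that $\Theta<2\pi$, so that $\omega<0$. The implicit function theorem gives transversal double points $(a(\tau),b(\tau))$, with $\dot a\,\xi_-+\dot b\,\xi_+=\eta$. Then \eqref{cross} yields $\dot a>0>\dot b$.

Suppose instead that $\Theta=2\pi$. Choose positively oriented Cartesian coordinates centered at $\Gamma(a)$ whose first axis, with coordinate $x$, has the common direction of $\xi_\pm$. Near this point the two arcs of $\Gamma_\tau$ are graphs over $x$. Let $D(x,\tau)$ be the graph function of the lower arc minus that of the upper arc. Then $D=\p_xD=0$ at $(0,0)$, and $\p_\tau D(0,0)<0$ by \eqref{cross}. By Proposition \ref{least}, $D(-\ep,0)>0$ for a fixed small $\ep>0$. Choose $C$ so that $\Gamma_\tau(a)$ and $\Gamma_\tau(b)$ lie in $\{x>-C\tau\}$ for small $\tau>0$. For such $\tau$ we have
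\[
D(-\ep,\tau)>0>D(-C\tau,\tau).
\]
The arcs therefore meet at some $x<-C\tau$, that is, at parameters $a'>a$ and $b'<b$.

A transversal intersection and a strict sign change both persist under small perturbations of $H_\tau$, which gives the last assertion.
\end{proof}

\begin{thm}\label{comparison}
Let $H_0$ be admissible and $H_1=\mu_1H_0+\mu_2\neq H_0$, where $\mu_1\ge1$ and $\mu_2\ge0$. If there is an $H_0$-bubble with range $[a,b]$, then there is an $H_1$-bubble whose range lies in the interior of $[a,b]$.
\end{thm}
\begin{proof}
The family $H_\tau=(1-\tau)H_0+\tau H_1$ satisfies
\[
\p_\tau H_\tau=\frac{(\mu_1-1)H_\tau+\mu_2}{1+\tau(\mu_1-1)},
\]
so Lemma \ref{step} applies at each $\tau\in[0,1)$ for which a bubble exists. Applied at $\tau=0$, it gives $\tau_0\in(0,1)$ and an $H_{\tau_0}$-bubble whose range $K$ lies in the interior of $[a,b]$. By Proposition \ref{double}, the set of $\tau\in[\tau_0,1]$ admitting an $H_\tau$-bubble with range in $K$ is closed. By Lemma \ref{step}, its maximum cannot be less than $1$.
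\end{proof}

\section{Bubble construction}

In this section we put \eqref{LY} into the form just studied, construct bubbles by shooting, and prove Theorem \ref{main_thm}.

\subsection{Reformulation}

For $g\ne0$ the map $x\mapsto(gx_1,gx_2,\alpha-gx_3)$ is a similarity of ratio $\abs g$. It carries the bubbles with parameters $(g,\alpha)$ onto the $H$-bubbles for
\begin{equation}\label{H_phys}
H(z)=\frac{c+W(z)}{\sigma\abs g},\qquad z\in J.
\end{equation}
The height $z$ is now the enthalpy, so a bubble with range $[a,b]$ has density range $[\hint^{-1}(a),\hint^{-1}(b)]$. If $c>0$, then $H$ is admissible with $\lambda=2/(R\abs g)$. A further dilation by $\lambda/2$ replaces \eqref{H_phys} with
\begin{equation}\label{H_scaled}
H(z)=2+2W(R\abs gz)/c.
\end{equation}

Following Kenmotsu \cite{Ke}, put $\zeta=re^{i\psi}$. Then \eqref{ode} becomes
\begin{equation}\label{kenmotsu}
\zeta_s=Z:=1+iH\zeta,\qquad z_s=\operatorname{Im}\zeta/\abs\zeta,
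\end{equation}
and we have $\abs Z^2=1-2Hu$ and $Z_s=iHZ+iH'z_s\zeta$. Measure $s$ from a lower pole and set $\phi=\int_0^sH\,ds$. Along a shot with $u>0$ we obtain
\begin{equation}\label{Z_bound}
\abs{Z-e^{i\phi}}\le\int\abs{H'}r\,dz.
\end{equation}
If the right side is less than $1$, then $\theta=\arg Z$ has a continuous branch with $\theta(0)=0$ and $\abs{\theta-\phi}<\pi/2$. Where $Z$ is real so is $i\zeta$, and hence
\begin{equation}\label{theta_cross}
\theta_s=H>0\quad\text{whenever }\theta\in\pi\mathbb Z.
\end{equation}

\subsection{Shooting arguments}

\begin{lem}\label{shoot}
Let $H$ be admissible, $n\ge1$ an integer, $L=8n/\lambda$, and $a_0<0$, with $[a_0,L]\subset J$. Follow each lower shot with pole in $[a_0,0)$ for as long as $u>0$ and $s\le L$. Suppose that $\int\abs{H'}r\,dz\le\mu<1$ on all of these shots, and that $\theta$ exceeds $2\pi n$ on the shot from $a_0$. Then there is an $H$-bubble with lower pole in $(a_0,0)$ and exactly $n$ bulges, along which $\theta$ runs from $0$ to $2\pi n$.
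\end{lem}
\begin{proof}
Let $\mathcal B\subseteq[a_0,0)$ be the set of poles for which $\theta$ exceeds $2\pi n$ on the shot. It is nonempty and relatively open, so $a=\sup\mathcal B\notin\mathcal B$. Take $a_j\in\mathcal B$ tending to $a$, and stop the shot from $a_j$ at a length $\ell_j$ with $\theta(\ell_j)=2\pi n$. Then $\lambda\ell_j\le2\pi n+\pi/2<8n$.

By Arzel\`a--Ascoli, a subsequence of $(\zeta_j,z_j)$ converges uniformly to a pair $(\zeta,z)$ on an interval $[0,\ell]$ with $\ell<L$. The limit satisfies $\zeta_s=1+iH(z)\zeta$, $u\ge0$, and $\theta(\ell)=2\pi n$, so $\ell>0$. The zeros of $\zeta$ are isolated, since $\zeta_s=1$ there. Away from them \eqref{ode} holds and $z_s\ge Hr/2>0$. Thus $z$ is strictly increasing. Now \eqref{u_def}, together with $u(0)=0$ and $u\ge0$, forces $a<0$ and $u>0$ on $(0,\ell)$. The limit is therefore the shot from $a$.

If $u(\ell)>0$, then this shot continues past $\ell$, and \eqref{theta_cross} gives $a\in\mathcal B$, a contradiction. So $u(\ell)=0$, whence $\abs{Z(\ell)}=1$, $Z(\ell)=1$, and $\zeta(\ell)=0$. As $\zeta_s(\ell)=1$, we have $\psi\to\pi$ as $s\to\ell$. The profile thus ends at an upper pole, where it solves \eqref{pole} and so generates a smooth surface. The critical points of $r$ are the points where $\operatorname{Im}Z=Hr\cos\psi$ vanishes. By \eqref{theta_cross} they consist of exactly $n$ maxima and $n-1$ minima.
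\end{proof}

We also need to know what profiles look like when $H$ is almost constant.

\begin{lem}\label{round}
Consider lower shots for admissible functions $H_j$, with $u>0$ for $0<s<\ell_j$. Suppose that $\int_0^{\min\{\ell_j,2\pi\}}\abs{H_j-2}ds\to0$. Then, uniformly for $s\le\min\{\ell_j,2\pi\}$,
\[
r_j(s)=\abs{\sin s}+o(1)\quad\text{and}\quad z_j(s)=z_j(0)+\int_0^s\abs{\sin t}dt+o(1).
\]
If these are the complete profiles of bubbles of height at most $3$, then $\ell_j\to\pi$.
\end{lem}
\begin{proof}
By \eqref{kenmotsu}, $\zeta_j(s)=\int_0^se^{i(\phi_j(s)-\phi_j(t))}dt=e^{is}\sin s+o(1)$, which gives both formulas. For bubbles, the height bound keeps $\ell_j$ below and away from $2\pi$. The bound $\int H_j\,ds\ge\int\kappa_1\,dz=2$ keeps it away from $0$. Since $r_j(\ell_j)=0$, the claim follows.
\end{proof}

Next we build the example in the fourth item of Theorem \ref{main_thm}.

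\begin{prop}\label{jump}
There are a pressure law and $c>0$ for which the lower endpoint of the least double point of \eqref{H_phys} is a discontinuous function of $g$.
\end{prop}
\begin{proof}
\emph{Step 1 -- A model problem:} Let $F$ be smooth and convex, with $F=1$ on $[0,\infty)$. For $a<0$ let $v(\varrho)$ be the radial solution of $\Delta v=F(v)$ in the plane with $v(0)=a$, and let $\varrho_a$ be its zero. The function
\[
m(a)=\varrho_av'(\varrho_a)-\varrho_a^2/2=\int_0^{\varrho_a}(F(v)-1)\varrho\,d\varrho
\]
is continuous, tends to $0$ as $a\to0$, and is positive if $F(a)>1$. It depends only on $F|_{[a,0]}$.

Given $\gamma>0$, we can modify $F$ to the left of any given point, keeping it smooth and convex, so that it is a multiple of $e^{-\gamma z}$ on some interval $(-\infty,z_1]$. Indeed, make it affine until $\abs{F'}<\gamma F$, attach the exponential, and smooth the convex corner. For $a<z_1$ we then have Liouville's solution
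\[
v=a+\frac2\gamma\log\Big(1+\frac{\gamma F(a)\varrho^2}8\Big)\quad\text{as long as }v\le z_1.
\]
As $a\to-\infty$, it reaches $z_1$ with $\varrho\to0$ and $\varrho v'\to4/\gamma$. Since $(\varrho v')'=\varrho F(v)>0$, it follows that $\varrho_a\to0$ and $m(a)\to4/\gamma$.

Do this three times, with $\gamma=1$, then $\gamma=2$, and then $\gamma$ small. We obtain $F$ and $a_3<a_2<a_1<0$ with $m(a_2)<m(a_1)$ and $\sup_{[a_2,0)}m<m(a_3)$. Put $q(t)=64/(3t^3)$ and choose $0<t_1<t_2$ with
\begin{equation}\label{t_choice}
\sup_{[a_2,0)}m<q(t_1)<m(a_3)\quad\text{and}\quad q(t_2)<\min_{[a_3,a_1]}m.
\end{equation}

\emph{Step 2 -- The least bubbles:} Let $H=\lambda(F+\ep^3z^2)$ with $\lambda=\ep t$. This is admissible. We let $\ep\to0$, and all estimates are uniform in $t\in[t_1,t_2]$ and $a\in[a_3,0)$. In the variable $\varrho=\sqrt\lambda\,r$ the shot from $a$ solves
\[
\operatorname{div}\frac{\nabla z}{\sqrt{1+\lambda\abs{\nabla z}^2}}=F(z)+\ep^3z^2.
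\]
Hence it reaches $z=0$ at length $O(\ep^{-1/2})$, with $u=m(a)+o(1)$. For $0\le z\le4\pi/\lambda$ we have $H/\lambda=1+O(\ep)$. So for $\lambda s\le4\pi$, and while $u>0$, we have $\int\abs{H'}r\,dz=O(\sqrt\ep)$ and $\theta=\lambda s+o(1)$.

After dilation by $\lambda/2$, Lemma \ref{round} applies. It shows that the shot follows a chain of spheres of radius $2/\lambda$ resting on $z=0$. Over the first of these $u$ decreases by
\[
\int H'y\,dz=2\lambda\ep^3\cdot\frac23\Big(\frac2\lambda\Big)^4+o(1)=q(t)+o(1).
\]
As $m(a_3)>q(t_1)$, the shot from $a_3$ keeps $u>0$ until $\lambda s$ exceeds $2\pi$ by a fixed amount. Lemma \ref{shoot} with $n=1$ then gives a bubble with lower pole above $a_3$ and height $(4+o(1))/\lambda$. The least bubble has lower pole $a(t)>a_3$ and is no taller, so by Lemma \ref{round} it approximates a single sphere. Since $u$ vanishes at its upper pole,
\begin{equation}\label{balance}
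m(a(t))=q(t)+o(1).
\end{equation}

\emph{Step 3 -- Conclusion:} For small $\ep$, \eqref{t_choice} and \eqref{balance} give $a(t_1)<a_2$ and $a(t_2)>a_1$. By Theorem \ref{comparison}, $a(t)$ is increasing. If it were continuous, there would be $t'<t''$ with $a(t')=a_2$ and $a(t'')=a_1$. As $q$ is decreasing, \eqref{balance} would give $m(a_2)\ge m(a_1)-o(1)$, which is false for small $\ep$.

Fix such an $\ep$. Put $W=c(F-1+\ep^3z^2)$ on $[a_3-1,\infty)$, with $c>0$ so small that $W'>-\rext$ there. Extend $\rext+W'$ to an increasing diffeomorphism $\rho:(a_3-2,\infty)\to\R_+$ and define $\pint(\rho(z))=\int_{a_3-2}^z\rho$. This is a pressure law with $\hint^{-1}=\rho$. When $\ep t=c/(\sigma\abs g)$, the function \eqref{H_phys} agrees with $H$ on $[a_3-1,\infty)$, so it has the same least double point.
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \ref{main_thm}]
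Let $H$ be given by \eqref{H_phys}. If $c\le0$, then Lemma \ref{pohozaev} excludes bubbles, so we assume that $c>0$. The second item then follows from Propositions \ref{double} and \ref{least} and from \eqref{u_pos}, upon dividing lengths by $\abs g$. Write $w=H-\lambda$, so that $\{w<\lambda/2\}=(-d_-,d_+)$.

\emph{Step 1 -- Existence:} Suppose that $L=8n/\lambda=4nR\abs g<\min\{d_-,d_+\}$. A shot of length at most $L$ from $a\in[-L,0)$ stays in $[a,a+L]$. Since $r<2/\lambda$ and $w$ is convex with $w(0)=0$,
\[
\int\abs{H'}r\,dz\le\frac2\lambda\big(w(a)+w(a+L)\big)\le\frac2\lambda\max\{w(-L),w(L)\}<1.
\]
The shot from $-L$ has $z\le0$, and so $u>0$, for $0<s\le L$. On it $\theta(L)>8n-\pi/2>2\pi n$. Lemma \ref{shoot} with $a_0=-L$ proves the sixth item.

\emph{Step 2 -- Nonexistence:} Suppose that a bubble exists, and let $(a,b)$ be the least double point. By Proposition \ref{least}, the mean of $w$ on $[a,b]$ is at most $(\frac74(2+2\pi)-1)\lambda<14\lambda$. Hence $w<28\lambda$ on at least half of $[a,b]$. By convexity, $\{w<28\lambda\}\subseteq(-56d_-,56d_+)$. Therefore
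\[
56(d_-+d_+)\ge\frac{b-a}2>\frac2{7\lambda}=\frac{R\abs g}7.
\]

\emph{Step 3 -- The threshold:} Let $g_\ast(c)$ be the supremum of those $\abs g$ for which a bubble exists. Steps 1 and 2 prove \eqref{g_bounds}. Decreasing $\abs g$ multiplies $H$ by a constant greater than $1$, and increasing $c$ adds a positive constant to $H$. Theorem \ref{comparison} thus gives the first item, the monotonicity of $g_\ast$, and the monotonicity in the third item.

If the least ranges stay in a compact subset of $J$ as $\abs g\uparrow g_\ast$, then Proposition \ref{double} gives a bubble at $g_\ast$. The converse follows from Theorem \ref{comparison}. These ranges contain $0$ and have length at most $(1+\pi)Rg_\ast\le400(1+\pi)(d_-+d_+)$. This is finite and tends to $0$ with $c$, which completes the proof of the third item.

\emph{Step 4 -- Dependence on $g$:} By Lemma \ref{step}, the triples $(a,b,g)$ with $(a,b)$ least lie in the one-dimensional manifold of regular zeros of $\Gamma_g(a)-\Gamma_g(b)$. Those at which the arcs are tangent are critical points of $g$ on this manifold. By Sard's theorem, the least double point is therefore transversal for almost every $g$ with $0<\abs g<g_\ast$.

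Near such a value $g_0$ it continues to a smooth, locally unique family of transversal double points. Their ranges contain the least ranges. By Proposition \ref{double} and minimality, the least double points then converge to that of $g_0$ as $g\to g_0$, so they belong to this family. Together with Proposition \ref{jump}, this proves the fourth item.

\emph{Step 5 -- The limit $c\to0$:} Put $B=W''(0)g^2R^3/\sigma$, and note that $W''(0)=\rext/\pint'(\rext)$. If $c\to0$ with $B$ fixed, then $R\abs g\to0$, and \eqref{H_scaled} converges smoothly on compact subsets of $\R$ to $H^B=2+Bz^2/2$. A dilation turns $H^B$ into $B^{-1/2}(2+z^2/2)$. The construction of the threshold in Steps 1--3 used only admissibility. So there is $B_\ast\in\R_+$ such that $H^B$-bubbles exist for $0<B<B_\ast$ and do not exist for $B>B_\ast$.

By Lemma \ref{step}, there are values $B<B_\ast$ arbitrarily close to $B_\ast$ such that all admissible functions near $H^B$ have bubbles. Thus the lower limit of the quotient in \eqref{bond} is at least $B_\ast$. If its upper limit exceeded some $B>B_\ast$, then bubbles with this value of $B$ would exist along a sequence $c\to0$. In the scaling \eqref{H_scaled} their least ranges lie in $[-1-\pi,1+\pi]$. Proposition \ref{double} would then give an $H^B$-bubble, a contradiction. This proves the fifth item.

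\emph{Step 6 -- The bubbles of \cite{JT}:} Let $\alpha=A(g)$ and $g\to0$. Then $R\to R_0$, the functions \eqref{H_scaled} converge smoothly on compact sets to $2$, and the range of the bubble of \cite{JT} converges to $[-1,1]$. The least range is contained in that range, and its length tends to $2$ by Lemma \ref{round}. Both double points therefore tend to $(-1,1)$.

Near $p=\pm1$ the shots converge, together with their derivatives in $p$, to those of unit spheres. For the unit sphere centered at $0$ we have $\tilde\vartheta_\mp(0)=\pm\pi/2$. Hence, for small $g$ and in a fixed small neighborhood of $(-1,1)$, the two arcs are graphs over a common line, and every double point has $\Theta$ close to $\pi$. By Lemma \ref{angle}, $\pi<\Theta<2\pi$ at each of them. The difference of the two graph functions thus has a nonzero derivative of the same sign at all of its zeros, so it has at most one zero. The two double points coincide, which proves the seventh item.
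\end{proof}

\end{document}
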